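\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\arrow}{\longrightarrow}
\newcommand{\Ob}{\bar\Omega}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}%
  {\normalfont}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\renewenvironment{proof}[1][Proof]%
  {\par\noindent{\bf #1:}\ }{$\;\;\blacksquare$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\Large\bf Cohomology of compact hyperk\"ahler manifolds\\
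from a single complex structure.
\end{center}

\centerline{Claude. Autonomous unpublished manuscript}

\begin{quote}
{\bf Abstract}. Let $M$ be a compact K\"ahler manifold such that
$H^{2,0}(M)$ is spanned by a holomorphic symplectic form, and let
$n=b_2(M)$. A theorem of Verbitsky says that the Lefschetz operators
on $H^*(M,\R)$ and their duals generate the Lie algebra $\so(4,n-2)$.
We give a short proof which uses only the classical Hodge theory
of $M$. It needs no Ricci-flat metrics, no deformations and no
monodromy. The action of $\so(3,n-3)$ by derivations, the structure
of the subring generated by $H^2(M)$, and the deformation invariance
of the quadratic form on $H^2(M)$ follow.
\end{quote}


\section{Introduction.}\label{intro}

Throughout the paper, $M$ is a compact connected K\"ahler manifold
of complex dimension $2d>0$ with a holomorphic symplectic form
$\Omega$, and we assume that $H^{2,0}(M)=\C\,\Omega$. This covers
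every compact simply connected hyperk\"ahler manifold which is not
a product \cite{Beau}. We write
\[ A=\bigoplus A_i=H^*(M,\R),\qquad V=A_2,\qquad n=\dim V. \]
For $a\in V$, let $L_a$ be multiplication by $a$. When $a$ satisfies
the hard Lefschetz theorem, there is a dual operator $\Lambda_a$. The
Lie algebra $\g(A)\subset\End(A)$ generated by all such pairs
$L_a,\Lambda_a$ is the {\bf structure Lie algebra} of $A$, now usually
called the Looijenga--Lunts--Verbitsky algebra.

The space $V$ carries the Beauville--Bogomolov form $(\cdot,\cdot)$,
called the Hodge--Riemann pairing in \cite{V}. It has signature
$(3,n-3)$, and we construct it from scratch below. Let $W$ be the
orthogonal sum of $V$ and a hyperbolic plane. Our aim is a simple
proof of the main result of \cite{V} (Theorem 11.1 there; see also
\cite[Proposition 4.5]{LL}), together with its application to the
cohomology ring.

\begin{theorem}\label{intro-main}
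There is an isomorphism of graded Lie algebras
\[ \g(A)\cong\so(W)\cong\so(4,n-2). \]
The subalgebra $\so(V)\cong\so(3,n-3)$ acts on $A$ by derivations,
and on $A_2=V$ by its defining representation.
\end{theorem}

\begin{theorem}\label{intro-ring}
The subalgebra $A^r\subset A$ generated by $V$ is an irreducible
$\g(A)$-module. One has $A^r_{2k}\cong S^kV$ for $k\leq d$, and
$A^r_{2k}\cong S^{2d-k}V$ for $d\leq k\leq 2d$.
\end{theorem}

The multiplication in $A^r$ is described in Theorem \ref{ring}.

The earlier proofs of Theorem \ref{intro-main} that we know of all
vary the complex structure. In \cite{V} and \cite{LL}, and in the
later accounts \cite{Sol}, \cite{Bot}, one first computes the algebra
$\so(4,1)$ attached to a hyperk\"ahler metric \cite{V-so5}. Yau's
theorem and the local Torelli theorem, which rests on the
unobstructedness of deformations, then supply enough metrics to
spread the relations of $\so(4,1)$ over $V$. After that, the degree
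zero part of $\g(A)$ has to be identified. Tighe \cite{Ti} dispenses
with the metric by using the $\mathfrak{sl}(2)$-triples of $\Omega$
and $\Ob$. He spreads their relations by the monodromy density
theorem, a part of the global moduli theory of \cite{BL}, and for this
reason assumes $n\geq5$. Bogomolov's short computation of the ring
$A^r$ \cite{Bog} also depends on the local Torelli theorem.

We keep the complex structure fixed. Let $F$ be contraction with the
bivector inverse to $\Omega$. The Leibniz rule shows that the equation
\begin{equation}\label{intro-key}
  [[L_a,P],L_b]=(a,x)L_b+(b,x)L_a-(a,b)L_x
  \qquad\text{for all } a,b\in V
\end{equation}
holds for $P=F$, $x=\Ob$. Complex conjugation and one commutator
produce a solution $P=P_x$ of degree $-2$ for every $x$. By the hard
Lefschetz theorem, an operator of degree $-2$ is determined by its
double commutator with a single Lefschetz operator. Hence
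$P_x=\frac12(x,x)\Lambda_x$, and all relations of $\so(W)$ can be read
off from \eqref{intro-key}.

Several ingredients are borrowed. The Lefschetz theory of $\Omega$
goes back to Fujiki \cite{F}. The commutators of $F$ with the
operators $L_a$ (Lemma \ref{leibniz}) are computed by Taelman
\cite[\S 2]{Ta}, in an argument related to \cite{V-Mir}. He uses them
to compare $\g(A)$ with a Lie algebra defined by Hochschild
cohomology, and quotes Theorem \ref{intro-main} from the literature.
The standard Lemma \ref{vanish} is used there as well. The linearity
of $(x,x)\Lambda_x$ in $x$ is proved in \cite[\S 13]{V} by means of
periods. The right hand side of \eqref{intro-key} is the Jordan triple
product of a quadratic form, and the passage from it to $\so(W)$ is an
instance of the Tits--Kantor--Koecher construction \cite{K}; the link
between Jordan algebras and Lefschetz operators is developed in
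\cite{LL}. Our contribution is to take \eqref{intro-key} as the
definition of the dual operators and to solve it starting from $F$.
This step replaces both the metric and the moduli theory.

\bigskip
\centerline{\Large\bf Contents:}

\begin{description}\itemsep0pt
\item[Section \ref{intro}:] Introduction.
\item[Section \ref{prelim}:] Lefschetz triples and Hodge theory.
\item[Section \ref{contraction}:] The Poisson bivector and the
  Hodge--Riemann pairing.
\item[Section \ref{lowering}:] Lowering operators.
\item[Section \ref{structure}:] Computing the structure Lie algebra.
\item[Section \ref{subring}:] The subring generated by $H^2(M)$.
\end{description}

\begin{itemize}
\item Section \ref{prelim} fixes notation and lists the textbook
facts that we use.

\item Section \ref{contraction} contains the only computation with
differential forms. It also produces the form $(\cdot,\cdot)$ and
its signature.

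\item Sections \ref{lowering} and \ref{structure} are linear algebra.
We solve \eqref{intro-key} and deduce Theorem \ref{intro-main}.

\item Section \ref{subring} proves Theorem \ref{intro-ring}. The
invariance of the Hodge--Riemann pairing, which is a step towards the
main theorem in \cite{V}, comes out here as a corollary.
\end{itemize}


\section{Lefschetz triples and Hodge theory.}\label{prelim}

Let $H\in\End(A)$ act on $A_i$ by the scalar $i-2d$. An operator $T$
has degree $k$ exactly when $[H,T]=kT$. The subscript $\C$ denotes
complexification.

\begin{definition}
A class $a\in V$ is {\bf of Lefschetz type} if there is an operator
$\Lambda_a$ of degree $-2$ with $[L_a,\Lambda_a]=H$. The
$\mathfrak{sl}(2)$-triple $(L_a,H,\Lambda_a)$ is then called a
{\bf Lefschetz triple}. The Lie algebra generated by all Lefschetz
triples is denoted by $\g(A)$.
\end{definition}

Equivalently, $L_a^k:A_{2d-k}\arrow A_{2d+k}$ is bijective for all
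$k\geq0$. Thus the classes of Lefschetz type form an open subset
of $V$.

\begin{lemma}\label{vanish}
Let $a$ be of Lefschetz type, and let $T\in\End(A_\C)$ have degree
$-k<0$. If $(\ad L_a)^kT=0$, then $T=0$. In particular, $\Lambda_a$
is unique.
\end{lemma}

\begin{proof}
The adjoint action of the triple makes $\End(A_\C)$ a
finite-dimensional $\mathfrak{sl}(2)$-module, in which $T$ has weight
$-k$. In any such module, the $k$-th power of the raising operator is
injective on vectors of weight $-k$.
\end{proof}

Fix a K\"ahler class $\omega$. We use three classical facts about
compact K\"ahler manifolds \cite[Chapter 0]{GH}.

\begin{description}
\item[Hodge decomposition.] The bigraded algebra
$A_\C=\bigoplus H^{p,q}$ is the Dolbeault cohomology algebra of $M$,
and $\overline{H^{p,q}}=H^{q,p}$.

\item[Hard Lefschetz theorem.] The class $\omega$ is of Lefschetz type.

\item[Hodge--Riemann relations in degree 2.] The numbers
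$\int\omega^{2d}$ and $c:=\int\Omega\Ob\,\omega^{2d-2}$ are positive.
Call $a\in V_\C$ primitive if $\int a\,\omega^{2d-1}=0$. Then
$\int\alpha^2\omega^{2d-2}<0$ for every non-zero real primitive
$\alpha\in H^{1,1}$.
\end{description}

Products of forms and of cohomology classes are written by
juxtaposition. The sign $\wedge$ is reserved for the following
operators on a space $U$ with a symmetric bilinear form:
\[ (a\wedge b)\,v:=(b,v)\,a-(a,v)\,b,\qquad a,b,v\in U. \]
If the form is non-degenerate, this identifies $\bigwedge^2U$ with
$\so(U)$, and
\begin{equation}\label{so-bracket}
  [r,a\wedge b]=ra\wedge b+a\wedge rb\qquad\text{for } r\in\so(U).
\end{equation}


\section{The Poisson bivector and the Hodge--Riemann pairing.}
\label{contraction}

Locally on $M$, choose a frame $x_1,y_1,\dots,x_d,y_d$ of holomorphic
1-forms with $\Omega=\sum x_iy_i$. Let $\xi_i$, $\eta_i$ be the
contractions with the vector fields dual to $x_i$, $y_i$. They are odd
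derivations of the algebra of smooth complex forms. They anticommute
with $\bar\partial$, because the vector fields are holomorphic. The
operator
\[ F:=\sum\eta_i\xi_i \]
is contraction with the bivector inverse to $\Omega$, so it does not
depend on the frame. It commutes with $\bar\partial$, and therefore
induces an operator $F:H^{p,q}\arrow H^{p-2,q}$ on $A_\C$.

\begin{lemma}\label{leibniz}
(cf.\ \cite[\S 2]{Ta})

(i) $[L_\Omega,F]$ acts on $H^{p,q}$ by the scalar $p-d$.

(ii) $[L_{\Ob},F]=0$.

(iii) For $\alpha\in H^{1,1}$, the operator $D_\alpha:=[L_\alpha,F]$
is a derivation of $A_\C$ of bidegree $(-1,1)$.
\end{lemma}

\begin{proof}
Let $a$ be a 2-form and $u$ any form. Applying the Leibniz rule
twice, we get
\[ aF(u)-F(au)=\delta_a(u)-F(a)u,\qquad
   \delta_a:=\sum\big(\xi_i(a)\,\eta_i-\eta_i(a)\,\xi_i\big). \]
A 1-form times an odd derivation is an even derivation, so $\delta_a$
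is a derivation. For $a=\Omega$ we have $F(a)=d$, and
$\delta_a=\sum(y_i\eta_i+x_i\xi_i)$ multiplies $(p,q)$-forms by $p$.
For $a=\Ob$, both $F(a)$ and $\delta_a$ vanish. For $a$ of type
$(1,1)$ we have $F(a)=0$. Now pass to Dolbeault cohomology.
\end{proof}

For $\alpha,\beta\in H^{1,1}$, the class $F(\alpha\beta)$ lies in
$H^{0,2}=\C\,\Ob$. This allows the following definition.

\begin{definition}\label{form}
Let $(\cdot,\cdot)$ be the symmetric bilinear form on
$V_\C=\C\,\Omega\oplus H^{1,1}\oplus\C\,\Ob$ for which $\Omega$ and
$\Ob$ are isotropic and orthogonal to $H^{1,1}$, and
\[ (\Omega,\Ob)=1,\qquad
   F(\alpha\beta)=(\alpha,\beta)\,\Ob
   \quad\text{for }\alpha,\beta\in H^{1,1}. \]
\end{definition}

\begin{lemma}\label{D-on-V}
For $\alpha,\beta\in H^{1,1}$, we have
\[ D_\alpha\Omega=\alpha,\qquad
   D_\alpha\beta=-(\alpha,\beta)\,\Ob,\qquad D_\alpha\Ob=0. \]
In other words, $D_\alpha$ acts on $V_\C$ as $\alpha\wedge\Ob$.
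\end{lemma}

\begin{proof}
The operator $F$ kills $H^{p,q}$ for $p<2$. This gives the last two
formulas. It also gives
$F(\Omega\alpha)=-[L_\Omega,F]\alpha=(d-1)\alpha$. Since
$F(\Omega)=d$, we obtain
$D_\alpha\Omega=\alpha F(\Omega)-F(\alpha\Omega)=\alpha$.
\end{proof}

\begin{proposition}\label{signature}
The form $c\,(\cdot,\cdot)$ is equal to the {\bf Hodge--Riemann
pairing}\footnote{In \cite[(1.1)]{V}, the denominator $2d-1$ is
printed squared. The coefficient used here is the one which agrees
with the description of the pairing by the Riemannian metric, given
just after that formula.}
\begin{equation}\label{HR}
  (a,b)_\omega:=\int ab\,\omega^{2d-2}-\frac{2d-2}{2d-1}\cdot
  \frac{\int a\,\omega^{2d-1}\int b\,\omega^{2d-1}}{\int\omega^{2d}}.
\end{equation}
The form $(\cdot,\cdot)$ is real and non-degenerate on $V$, of
signature $(3,n-3)$.
\end{proposition}

\begin{proof}
Let $\alpha,\beta\in H^{1,1}$. The class $\Omega\beta\omega^{2d-2}$
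has type $(2d+1,2d-1)$, so it is zero. Apply the derivation $D_\alpha$
to it and integrate:
\begin{equation}\label{integrated}
  \int\alpha\beta\,\omega^{2d-2}=c\,(\alpha,\beta)
  +(2d-2)(\alpha,\omega)\int\Omega\Ob\beta\,\omega^{2d-3}.
\end{equation}
(For $d=1$ the last term is absent.) Taking $\beta=\omega$, we find
$\int\alpha\,\omega^{2d-1}=(2d-1)\,c\,(\alpha,\omega)$. Hence
$c\,(\omega,\omega)=\frac1{2d-1}\int\omega^{2d}$, and $\omega^\bot$
is the space of primitive classes. On $\omega^\bot$ we have
$c\,(a,b)=\int ab\,\omega^{2d-2}$. Indeed, for $(1,1)$-classes this is
\eqref{integrated}, and if $a$ is $\Omega$ or $\Ob$, it follows from
the definitions by comparing types. So $c\,(\cdot,\cdot)$ agrees with
the real form \eqref{HR} on $V_\C=\C\,\omega\oplus\omega^\bot$.

The classes $\omega$, $\operatorname{Re}\Omega$,
$\operatorname{Im}\Omega$ are pairwise orthogonal and have positive
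squares. Their orthogonal complement in $V$ consists of the real
primitive $(1,1)$-classes, and there the form is negative definite.
\end{proof}


\section{Lowering operators.}\label{lowering}

For $a,x,b\in V_\C$, put
\[ \{a,x,b\}:=(a,x)\,b+(b,x)\,a-(a,b)\,x=(a,x)\,b+(a\wedge x)\,b. \]

\begin{definition}
An operator $P\in\End(A_\C)$ of degree $-2$ is a {\bf lowering
operator for} $x\in V_\C$ if
\begin{equation}\label{key}
  [[L_a,P],L_b]=L_{\{a,x,b\}}\qquad\text{for all } a,b\in V_\C.
\end{equation}
\end{definition}

\begin{proposition}\label{exists}
Every $x\in V_\C$ has a unique lowering operator $P_x$. It depends
linearly on $x$, and it is real for $x\in V$.
\end{proposition}

The proof uses the following way of making new lowering operators
from old ones.

\begin{lemma}\label{move}
Let $r\in\so(V_\C)$, and let $R$ be an operator of degree 0 with
$[R,L_a]=L_{ra}$ for all $a\in V_\C$. If $P$ is a lowering operator
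for $x$, then $[R,P]$ is a lowering operator for $rx$.
\end{lemma}

\begin{proof}
Applying $\ad R$ to \eqref{key}, we get
\[ L_{\{ra,x,b\}}+[[L_a,[R,P]],L_b]+L_{\{a,x,rb\}}=L_{r\{a,x,b\}}. \]
Since $r$ is skew-symmetric,
$r\{a,x,b\}=\{ra,x,b\}+\{a,rx,b\}+\{a,x,rb\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exists}]
The difference of two lowering operators for $x$ is killed by
$(\ad L_\omega)^2$, so it vanishes by Lemma \ref{vanish}. Equation
\eqref{key} is linear in the pair $(P,x)$. It is preserved by complex
conjugation, because the form is real. It remains to find lowering
operators for $\Ob$, for $\Omega$, and for $\alpha\in H^{1,1}$.

{\bf Step 1:} $F$ is a lowering operator for $\Ob$. We check
\eqref{key} for $a$ of each Hodge type, using Lemma \ref{leibniz}. For
$a=\Ob$, both sides are zero. For $a=\alpha\in H^{1,1}$, the operator
$D_\alpha$ is a derivation, so Lemma \ref{D-on-V} gives
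\begin{equation}\label{DL}
  [D_\alpha,L_b]=L_{D_\alpha b}=L_{(\alpha\wedge\Ob)b}
  =L_{\{\alpha,\Ob,b\}}.
\end{equation}
For $a=\Omega$ and $b\in H^{p,2-p}$, the left hand side is $pL_b$,
while
\[ \{\Omega,\Ob,b\}=b+(b,\Ob)\,\Omega-(\Omega,b)\,\Ob=pb
   \qquad(p=0,1,2). \]

{\bf Step 2:} By conjugation, $\bar F$ is a lowering operator for
$\Omega$.

{\bf Step 3:} By \eqref{DL} and Lemma \ref{move},
$[D_\alpha,\bar F]$ is a lowering operator for
$(\alpha\wedge\Ob)\,\Omega=\alpha$.
\end{proof}

\begin{proposition}\label{Lambda}
If $x\in V$ is of Lefschetz type, then $P_x=\frac12(x,x)\Lambda_x$.
For every $x\in V$,
\begin{equation}\label{diagonal}
  [L_x,P_x]=\tfrac12(x,x)H.
\end{equation}
\end{proposition}

\begin{proof}
Let $x$ be of Lefschetz type. We have $[[L_x,P_x],L_x]=(x,x)L_x$ by
\eqref{key}, and $[[L_x,\Lambda_x],L_x]=[H,L_x]=2L_x$. Thus
$(\ad L_x)^2$ kills $P_x-\frac12(x,x)\Lambda_x$, and Lemma
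\ref{vanish} gives the first assertion. Consequently \eqref{diagonal}
holds on a non-empty open subset of $V$. Both sides are quadratic in
$x$, so it holds on $V$.
\end{proof}


\section{Computing the structure Lie algebra.}\label{structure}

By \eqref{diagonal}, the bilinear expression
$[L_a,P_x]-\frac12(a,x)H$ vanishes for $a=x$. Hence there is a linear
map $r\mapsto R_r$ from $\so(V)=\bigwedge^2V$ to the operators of
degree 0 on $A$ such that
\begin{equation}\label{LP}
  [L_a,P_x]=R_{a\wedge x}+\tfrac12(a,x)H.
\end{equation}

\begin{proposition}\label{relations}
For $a,b,x,y\in V$ and $r,s\in\so(V)$, we have

(i) $[R_r,L_b]=L_{rb}$ and $[R_r,P_y]=P_{ry}$,

(ii) $[R_r,R_s]=R_{[r,s]}$,

(iii) $[L_a,L_b]=0$ and $[P_x,P_y]=0$.
\end{proposition}

\begin{proof}
(i) By \eqref{key} and \eqref{LP},
\[ [R_{a\wedge x},L_b]=L_{\{a,x,b\}}-(a,x)L_b=L_{(a\wedge x)b}. \]
The second formula now follows from Lemma \ref{move} and the
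uniqueness of lowering operators.

(ii) Since $R_r$ commutes with $H$, and $(ra,x)+(a,rx)=0$, part (i)
gives
\[ [R_r,R_{a\wedge x}]=[L_{ra},P_x]+[L_a,P_{rx}]
   =R_{ra\wedge x+a\wedge rx}. \]
By \eqref{so-bracket}, this is $R_{[r,a\wedge x]}$.

(iii) The first formula is clear. By \eqref{LP} and (i),
\[ [[L_a,P_x],P_y]=P_{(a\wedge x)y}-(a,x)P_y
   =(x,y)P_a-(a,y)P_x-(a,x)P_y. \]
This is symmetric in $x$ and $y$, so $[L_a,[P_x,P_y]]=0$ by the Jacobi
identity. Take $a=\omega$ and apply Lemma \ref{vanish} to the operator
$[P_x,P_y]$, which has degree $-4$.
\end{proof}

Let $W=\R e_-\oplus V\oplus\R e_+$, where $e_\pm$ are isotropic
vectors orthogonal to $V$, and $(e_-,e_+)=-1$. By Proposition
\ref{signature}, $W$ has signature $(4,n-2)$. Put
\[ l_a:=e_+\wedge a,\qquad p_x:=e_-\wedge x,\qquad
   h:=2\,e_-\wedge e_+. \]
These operators act as follows, for $b\in V$:
\begin{equation}\label{table}
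\begin{array}{llll}
 l_a: & e_-\mapsto a,     & b\mapsto(a,b)\,e_+, & e_+\mapsto0,\\[1mm]
 p_x: & e_-\mapsto0,      & b\mapsto(x,b)\,e_-, & e_+\mapsto x,\\[1mm]
 h:   & e_-\mapsto-2e_-,  & b\mapsto0,          & e_+\mapsto2e_+.
\end{array}
\end{equation}
The eigenspaces of $\ad h$ give a grading of $\so(W)=\bigwedge^2W$ in
degrees $-2,0,2$:
\[ \so(W)=(e_-\wedge V)\oplus\big(\so(V)\oplus\R h\big)
   \oplus(e_+\wedge V). \]
The following statement is the precise form of Theorem
\ref{intro-main}.

\begin{theorem}\label{main}
The linear map $\rho:\so(W)\arrow\End(A)$ given by
\[ l_a\mapsto L_a,\qquad p_x\mapsto P_x,\qquad h\mapsto H,\qquad
   r\mapsto R_r\quad(r\in\so(V)) \]
is an isomorphism of graded Lie algebras from $\so(W)$ onto $\g(A)$.
Each $R_r$ is a derivation of $A$, and acts on $A_2=V$ as $r$.
\end{theorem}

\begin{proof}
From \eqref{table} we read off
\[ [l_a,p_x]=a\wedge x+\tfrac12(a,x)h,\qquad [l_a,l_b]=[p_x,p_y]=0, \]
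and \eqref{so-bracket} gives $[r,l_b]=l_{rb}$, $[r,p_y]=p_{ry}$. These
relations match \eqref{LP} and Proposition \ref{relations}. The
brackets with $h$ and $H$ match because $\rho$ preserves degrees. So
$\rho$ is a homomorphism. It is non-zero, and $\so(W)$ is simple since
$\dim W\geq5$. Hence $\rho$ is injective.

The image of $\rho$ is generated by the operators $L_x$ and $P_x$. It
suffices to take $x$ of Lefschetz type, since such classes span $V$.
For such $x$ we have $x\neq0$, so $P_x\neq0$ by injectivity. By
Proposition \ref{Lambda}, $P_x$ is then a non-zero multiple of
$\Lambda_x$. Therefore the image is $\g(A)$.

The elements $r\in\so(V_\C)$ for which $R_r$ is a derivation form a
complex Lie subalgebra, stable under conjugation. Since $P_{\Ob}=F$,
Lemma \ref{leibniz} and \eqref{LP} give
\begin{equation}\label{Weil}
  R_{\alpha\wedge\Ob}=D_\alpha\quad(\alpha\in H^{1,1}),\qquad
  R_{\Omega\wedge\Ob}\big|_{H^{p,q}}=\tfrac12(p-q).
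\end{equation}
Both operators are derivations. So the subalgebra contains
$\Omega\wedge\Ob$, $\alpha\wedge\Ob$ and $\beta\wedge\Omega$ for all
$\alpha,\beta\in H^{1,1}$, and with them
\[ [\alpha\wedge\Ob,\beta\wedge\Omega]
   =\beta\wedge\alpha+(\alpha,\beta)\,\Omega\wedge\Ob. \]
These elements span $\so(V_\C)$. Finally, a derivation kills $1$, so
$R_rb=[R_r,L_b]\,1=rb$ for $b\in V$.
\end{proof}

\begin{remark}
By \eqref{Weil}, the Weil operator $\sqrt{-1}\,(p-q)$ lies in the
subalgebra $[\g_0(A),\g_0(A)]\cong\so(V)$, which depends only on the
ring $A$. It corresponds to a non-zero multiple of
$\operatorname{Re}\Omega\wedge\operatorname{Im}\Omega$. It is also
shown in \cite[Theorem 13.2]{V} that the Weil operators of the
deformations of $M$ generate this subalgebra. That supplement, which
we do not use, naturally requires deformations to exist. It follows
from Theorem \ref{main} and the local Torelli theorem \cite{Beau}: as
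$M$ is deformed, the planes
$\langle\operatorname{Re}\Omega,\operatorname{Im}\Omega\rangle$ fill
an open subset of the Grassmannian, so their bivectors span
$\bigwedge^2V$.
\end{remark}


\section{The subring generated by $H^2(M)$.}\label{subring}

Let $\mu:S^*V\arrow A$ be the multiplication map, with image $A^r$.
Let $\Delta:S^kV\arrow S^{k-2}V$ be the Laplace operator of the form,
so that
\[ \Delta(a^k)=k(k-1)\,(a,a)\,a^{k-2}. \]
It is surjective, because its transpose is multiplication by a
non-zero quadratic polynomial. As in \cite[\S\S 10, 15]{V}, we compute
$A^r$ by realizing it inside $S^dW$. The result contains Theorem
\ref{intro-ring}.

\begin{theorem}\label{ring}
The subalgebra $A^r$ is an irreducible $\g(A)$-submodule of $A$. The
map $\mu$ is injective on $S^kV$ for $k\leq d$. For $k>d$, its kernel
on $S^kV$ is the kernel of the surjection
$\Delta^{k-d}:S^kV\arrow S^{2d-k}V$, where the target is zero if
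$k>2d$. Thus, as an algebra,
\[ A^r\cong S^*V\Big/\bigoplus_{k>d}\ker\big(\Delta^{k-d}|_{S^kV}\big).\]
\end{theorem}

\begin{proof}
Call a non-zero vector $w$ of a finite-dimensional $\so(W)$-module
{\bf initial} if it is killed by $\so(V)$ and by all $p_x$, and
$hw=-2d\cdot w$. The submodule $N(w)$ generated by an initial vector
is spanned by the vectors $l_{a_1}\cdots l_{a_k}w$. So the
$(-2d)$-eigenspace of $h$ in $N(w)$ is the line $\R w$. In any
decomposition of $N(w)$ into a direct sum of submodules, one summand
must contain this line, and is then all of $N(w)$. By Weyl's complete
reducibility theorem, $N(w)$ is irreducible.

The vectors $1\in A$, $e_-^d\in S^dW$ and $(1,e_-^d)\in A\oplus S^dW$
are initial. In particular, $A^r=N(1)$ is irreducible. The projections
of the irreducible module $N((1,e_-^d))$ onto $N(1)$ and $N(e_-^d)$
are isomorphisms. Hence $\mu$ has the same kernel as the map
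\[ \nu:S^*V\arrow S^dW,\qquad
   \nu(a_1\cdots a_k)=l_{a_1}\cdots l_{a_k}\,e_-^d. \]
By \eqref{table},
$\exp(l_a)\,e_-^d=\big(e_-+a+\frac12(a,a)e_+\big)^d$. Comparing the
terms of degree $k$ in $a$, we obtain
\[ \nu(s)=\sum_{\max(0,\,k-d)\leq j\leq k/2}
   \frac{d!}{2^j\,j!\,(d-k+j)!}\;e_-^{d-k+j}\,e_+^j\,\Delta^j(s) \]
for $s=a^k$, and by linearity for all $s\in S^kV$. The summands
contain different powers of $e_+$. Therefore $\nu(s)=0$ if and only if
$\Delta^j(s)=0$ for $j=\max(0,k-d)$.
\end{proof}

In top degree, this gives Fujiki's relation \cite{F} and the
invariance of the Hodge--Riemann pairing \cite[Theorem 6.1]{V}.

\begin{corollary}
Normalize the K\"ahler class by $\int\omega^{2d}=1$. Then
\[ \int a^{2d}=\big((2d-1)\,(a,a)_\omega\big)^d
   \qquad\text{for all } a\in V. \]
Consequently, $(\cdot,\cdot)_\omega$ is determined up to sign by the
cup product and the orientation of $M$. It does not change when the
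complex structure and the normalized K\"ahler class vary in a
connected family satisfying our assumptions.
\end{corollary}

\begin{proof}
By Theorem \ref{ring}, the functional $s\mapsto\int\mu(s)$ on
$S^{2d}V$ is a multiple of $\Delta^d$. So $\int a^{2d}$ is a constant
multiple of $(a,a)_\omega^d$. The constant is found by taking
$a=\omega$, since $(\omega,\omega)_\omega=\frac1{2d-1}$. Two real
polynomials with the same $d$-th power agree up to sign. In a
connected family the sign cannot change, because \eqref{HR} is
continuous in $\omega$.
\end{proof}


\end{document}
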